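\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof that Pixton's divisor is nef and non-boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Pixton found a nef divisor on $\Mbar_{0,12}$ outside the cone spanned by the boundary divisors and the canonical class. We give a short proof of his result that needs no computer. F-nefness follows from writing the coefficients of the divisor as a Hamming distance, and nefness from two explicit binomial sections.
\end{abstract}

\maketitle

\setcounter{section}{-1}
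\section{Introduction}
The one-dimensional boundary strata of the moduli space $\Mbar_{0,n}$ are the {\it F-curves}, and a divisor with nonnegative degree on all of them is {\it F-nef}. The F-conjecture predicted that such a divisor is always nef. This is true for $n\le 8$ \cite{KM,FM}, while a recent preprint of Alexeev \cite{Alexeev} disproves it for large $n$. An early approach to the F-conjecture went through a stronger statement.

\begin{conj}[\cite{GKM}, Question (0.13)]\label{strong}
The cone spanned by the boundary divisors of $\Mbar_{0,n}$ contains all F-nef classes.
\end{conj}

This too holds for $n\le 8$ \cite{Larsen,FM}. Gibney \cite{Gibney} proposed a weaker form, in which the canonical class is allowed as one more generator. Pixton \cite{Pixton} refuted both forms with a divisor $D_\PP$ on $\Mbar_{0,12}$ built from the $(11,5,2)$ biplane.

\begin{prop}[Pixton]\label{main}
The class $D_\PP$ is F-nef, and no nonnegative linear combination of $K_{\Mbar_{0,12}}$ and boundary divisors is numerically equivalent to it.
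\end{prop}

\begin{prop}[Pixton]\label{nef}
The class $D_\PP$ is nef.
\end{prop}

In \cite{Pixton}, F-nefness is checked by computer on $611501$ curve classes. A case analysis based on the degree formula for a GIT polarization is also outlined there, with one case written out. Nefness comes from a second computer calculation, of the common zeros of a $66$-dimensional space of sections.

We replace each calculation by a short argument. For F-nefness, we observe that the coefficients of $2D_\PP$ are a weighted Hamming distance. The triangle inequality then reduces all the F-curve inequalities at once to the size of a symmetric difference of two or three blocks. For nefness, we use that $D_\PP$ is a basepoint-free divisor minus an effective divisor $Z$, so that only base points {\it on $Z$} matter. Along $Z$ our sections reduce to quadrics, and a few linear relations exclude a base point. We do not reprove the further computer results of \cite{Pixton}, such as extremality or the absence of base points away from $Z$.

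The decomposition of $D_\PP$ and the functional that separates it from the boundary cone are Pixton's. Describing divisors by functions, and using cyclic orders to find sections that are nonzero at a given point, follows Fedorchuk \cite{Fedorchuk}. The graphical description of invariants goes back to Kempe (see \cite{HMSV}); Moon and Swinarski \cite{MS} applied it to base loci on $\Mbar_{0,n}$. Castravet and Tevelev had already found that $D_\PP$ is an effective sum of boundary divisors and a pullback from $\Mbar_{0,8}$ (see \cite{Pixton}), and our sections have this shape.

Section~\ref{notation} fixes notation. Proposition~\ref{main} is proved in Section~\ref{counterexample}, and Proposition~\ref{nef} in Section~\ref{nefness}. Neither proof uses the other.

\section{Notation}\label{notation}
We work over an algebraically closed field $\Bbbk$. We write $[n]=\{1,\dots,n\}$, $S^c=[12]\setminus S$, and $\sd$ for symmetric difference.

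\subsection{The biplane}
Let $\PP$ consist of the eleven translates of $\{1,3,4,5,9\}$ modulo $11$, regarded as subsets of $[11]$ and called {\it blocks}. Each point of $[11]$ lies in five blocks, each pair lies in two, and distinct blocks share two points. Up to relabelling, no other family of eleven $5$-subsets has these properties \cite{Hussain}.

\subsection{Divisors}
Each partition $\{S,S^c\}$ of $[12]$ into nonempty sets gives a class $\Delta_S=\Delta_{S^c}$. It is a boundary divisor if $2\le |S|\le 10$, and $\Delta_{\{i\}}=-\psi_i$. The space $\Pic(\Mbar_{0,12})\otimes\mathbb{Q}$ is presented by these classes and the relations
\begin{equation}\label{relations}
\sum_{i\in S,\ j\notin S}\Delta_S=0\qquad(i\ne j),
\end{equation}
and numerical equivalence agrees with linear equivalence \cite{Keel,AC}. The canonical class is $\sum\psi_i$ minus twice the total boundary.

\subsection{F-curves}
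An F-curve determines a partition $A_1,\dots,A_4$ of $[12]$ into nonempty sets. Suppose that $g(S)=g(S^c)$ for all $S$. By the standard intersection formula \cite{KM,GKM}, the degree of $\sum_{\{S,S^c\}}g(S)\Delta_S$ on the curve is
\begin{equation}\label{degree}
\sum_{i=1}^3 g(A_i\cup A_4)-\sum_{i=1}^4 g(A_i).
\end{equation}

\section{The counterexample}\label{counterexample}
Pixton's divisor is $D_\PP=D_0-Z$, where $Z=\sum_{B\in\PP}Z_B$ and
\[
D_0=-\sum_{T\subseteq[11],\ |T|\ge7}(|T|-6)\Delta_T,\qquad
Z_B=\Delta_B+\sum_{i\in B^c}\Delta_{B\cup\{i\}}.
\]
No boundary divisor occurs twice in $Z$, because two distinct blocks meet and their union has eight points.

Call $\emptyset$ and $[12]$ {\it centers} of weight $w=0$, and call the blocks and their complements centers of weight $w=3$. Put
\[
g(S)=\min_{W\text{ a center}}\bigl(w(W)+|S\sd W|\bigr).
\]
Then $g(S)=g(S^c)$ and $g(S)\le|S|$, and adding or removing a point changes $g$ by at most $1$.

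\begin{lemma}\label{distance}
$2D_\PP=\sum_{\{S,S^c\}}g(S)\Delta_S$.
\end{lemma}
\begin{proof}
Summing \eqref{relations} over $i\in[11]$, with $j=12$, gives $\sum_{T\subseteq[11]}|T|\Delta_T=0$. Adding this to $2D_0$, we get
\[
2D_0=\sum_{\{S,S^c\}}\min(|S|,|S^c|)\,\Delta_S.
\]
For a block $B$, the number $3+|S\sd B|=|S|+8-2|S\cap B|$ equals $|S|-2$ if $B\subseteq S$, and is at least $|S|$ otherwise. Apply this to $S$ and to $S^c$. It shows that $g(S)=\min(|S|,|S^c|)-2$ if $\Delta_S$ occurs in $Z$, and $g(S)=\min(|S|,|S^c|)$ if it does not.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $S_1,S_2,S_3$ be {\it arbitrary} subsets of $[12]$. For $i\le3$ let $A_i$ be the set of points that lie in $S_i$ alone, and let $A_4=S_1\cap S_2\cap S_3$. These four sets are disjoint, with union $S_1\sd S_2\sd S_3$. We claim that
\begin{equation}\label{claim}
\sum_{i=1}^4 g(A_i)\le\sum_{i=1}^3 g(S_i).
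\end{equation}
By \eqref{degree} and Lemma~\ref{distance}, F-nefness is the special case $S_i=A_i\cup A_4$.

Choose centers $W_i$ with $g(S_i)=w(W_i)+|S_i\sd W_i|$, and change each $S_i$ into $W_i$ one point at a time. Each step alters exactly one of the four sets $A_j$, by one point, so it lowers the left side of \eqref{claim} by at most $1$. Thus it suffices to prove $\sum g(A_j)\le 3m$ when the $S_i$ are centers, $m$ of which have weight $3$.

If these centers involve at most one block $B$, then at most $m$ of the $A_j$ equal $B$ or $B^c$, and the others are $\emptyset$ or $[12]$. The bound follows. Otherwise we use $\sum g(A_j)\le|S_1\sd S_2\sd S_3|$. For $m=2$, this set is the symmetric difference of two distinct blocks, or its complement, and has $6$ points. For $m=3$, it is $B\sd B'\sd B''$ or its complement. The size of $B\sd B'\sd B''$ is $5$ if a block is repeated, and otherwise is
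\[
15-12+4\,|B\cap B'\cap B''|\in\{3,7\}.
\]
So the set and its complement both have at most $9$ points. This proves \eqref{claim}.

For the second assertion we use Pixton's functional $\ell$. It is $1$ on $\Delta_B$ for $B\in\PP$, is $0$ on the other boundary divisors, and has $\ell(\psi_{12})=2$ and $\ell(\psi_i)=3$ for $i\le11$. It respects \eqref{relations}, since $6=3+3$ blocks separate two points of $[11]$ and $5=3+2$ blocks separate a point of $[11]$ from $12$. Now $\ell$ is nonnegative on the boundary divisors and $\ell(K_{\Mbar_{0,12}})=35-22>0$, whereas $\ell(D_\PP)=10-11<0$.
\end{proof}

\section{Nefness}\label{nefness}
Represent twelve points of $\mathbb{P}^1$ by vectors $\xi_1,\dots,\xi_{12}$, and put $[ij]=\det(\xi_i,\xi_j)$. For a perfect matching $M$ of the markings, with oriented edges, let $[M]$ be the product of its six brackets. Let $e_M(S)$ count its edges inside $S$, and let $V$ be the span of all the $[M]$.

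We use Kapranov's description \cite{Kapranov} of $\Mbar_{0,12}$. Taking $\xi_{12}=(1,0)$ and $\xi_i=(z_i,1)$ gives a morphism to the $\mathbb{P}^9$ of tuples $(z_1,\dots,z_{11})$ modulo translation and scaling. The hyperplane class pulls back to $\psi_{12}$. For $T\subset[11]$ with $2\le|T|\le10$, the order of a form along $\Delta_T$ is its multiplicity along the linear space $L_T$ on which the $z_i$, $i\in T$, are equal.

\begin{lemma}\label{sections}
The elements of $V$ are sections of $D_0$, and $[M]$ has divisor $\sum e_M(S)\Delta_S$, where each boundary divisor is written once, with $|S|\le6$. Suppose that $s\in V$ vanishes whenever the five vectors in some block are equal. Then $s$ vanishes on $Z$, and so gives a section of $D_\PP$.
\end{lemma}
\begin{proof}
Up to sign, $[M]$ is a product of five differences $z_i-z_j$, and it has multiplicity $e_M(T)$ along $L_T$. The first assertion follows because $e_M(T)-e_M(T^c)=|T|-6$.

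For the second, $s$ must vanish on $L_T$ when $T$ contains a block $B$, which is the hypothesis, and when $T=[11]\setminus B$. Set the six vectors indexed by the latter $T$ equal to $\xi$. Every $[M]$ becomes $0$ or $\pm\prod_{j\in T^c}\det(\xi,\xi_j)$, so $s$ becomes a constant multiple of this product. Making the vectors in $B$ equal shows that the constant is zero.
\end{proof}

\begin{lemma}\label{cyclic}
The divisor $D_0$ is basepoint-free. If $p$ lies on $Z_B$, there is a matching $M_p$, with exactly one edge in $B$, such that the divisor of $[M_p]$ equals $Z_B$ near $p$.
\end{lemma}
\begin{proof}
Draw the dual tree of a point $p$ in the plane, and for this proof number the markings in the resulting cyclic order. If $p\in\Delta_S$, then $S$ is a cyclic interval. No interval of length at most $6$ contains a pair $\{i,i+6\}$, so the matching formed by these pairs does not vanish at $p$.

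Any leaf of a branch can be drawn at one end of that branch. So if $p$ lies on $Z_B$, we can arrange that $B=\{1,\dots,5\}$. Take
\[
M_p=\bigl\{\{1,5\},\{6,11\},\{7,12\},\{2,8\},\{3,9\},\{4,10\}\bigr\}.
\]
The intervals of length at most $6$ that contain an edge are $B$, $B\cup\{6\}$, $B\cup\{12\}$, and the complements of the last two. Each contains exactly one edge.
\end{proof}

To write down sections of $D_\PP$, call the twelfth marking $o$ and the others $a,b,c_i,u_i,v_i$, with indices modulo $3$. For $\{i,j,k\}=\{1,2,3\}$, take as blocks
\begin{gather*}
B_0=abc_1c_2c_3,\qquad B_1=abu_1u_2u_3,\qquad F_k=c_ic_ju_iu_jv_k,\\
G_{ij}=a\,c_iu_jv_iv_j\ \ (j=i+1),\qquad G_{ij}=b\,c_iu_jv_iv_j\ \ (j=i-1).
\end{gather*}
Any two of these share two points, so this is the biplane again. Each permutation of the indices is an automorphism, if we let the odd ones also exchange $a$ and $b$. So is
\[
\tau=(b\ c_3)(c_1\ c_2)(u_2\ v_3)(u_3\ v_1),
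\]
which acts on blocks as $(B_1\ G_{31})(G_{12}\ G_{23})(F_1\ G_{13})(F_2\ G_{21})$. Together these automorphisms induce the alternating group on $B_0$. Put
\begin{align*}
s&=[ab][c_3v_3]\bigl([c_1u_3][c_2v_2][u_1o][u_2v_1]-[c_2u_3][c_1v_1][u_2o][u_1v_2]\bigr),\\
s'&=[ab][c_1u_3]\bigl([c_3o][c_2u_1][v_3v_2][v_1u_2]-[c_3u_2][c_2v_3][u_1o][v_1v_2]\bigr).
\end{align*}
The pairs $c_iv_i$, $v_iv_j$, $c_iu_j$, $u_jv_i$, $c_iv_j$ lie in $G_{ij}$, and also in $G_{ik}$, $G_{ji}$, $F_k$, $F_i$, $F_j$ respectively. Hence both monomials of $s$ have an edge in every block except $F_3$, and both monomials of $s'$ have an edge in every block except $G_{31}$. When the vectors in the exceptional block are equal, the two monomials have the same factors and cancel. By Lemma~\ref{sections}, $s$, $s'$ and their images under all automorphisms of $\PP$ are sections of $D_\PP$.

\begin{lemma}\label{free}
No base point of $D_\PP$ lies on $Z$.
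\end{lemma}
\begin{proof}
Suppose that $p$ is a base point on $Z_B$. Let $S=B$ if $p\in\Delta_B$; otherwise choose $S=B\cup\{r\}$ with $p\in\Delta_S$. In the stable curve, keep the component that meets the corresponding node on the side of $S$, and contract the others. The markings sent to the node are those outside $S$. By stability and the choice of $S$, the markings in $B$ are not all sent to one point, so some point receives just one or two of them. The automorphisms of $\PP$ are transitive on blocks, and the stabilizer of $B_0$ is $2$-transitive on $B_0$. So we may assume that $B=B_0$ and that $a$ is separated from $c_1,c_2,c_3$.

Choose an arc $\Spec\Bbbk[[t]]\to\Mbar_{0,12}$ through $p$ with generic point in the interior. Contracting the same components in this family gives twelve distinct sections of $\mathbb{P}^1$ over $\Bbbk[[t]]$. Choose coordinates so that at $t=0$ the node is $(0:1)$ and no marking is $(1:0)$. Then we can take $\xi_c=(1,x_c)$ for $c\in B$ and $\xi_j=(y_j,1)$ for $j\notin B$, with entries in $\Bbbk[[t]]$. Thus
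\[
[cj]=1-x_cy_j,\qquad [jk]=y_j-y_k\qquad(c\in B;\ j,k\notin B).
\]
Here $t$ divides $y_j$ exactly when $j\notin S$, and each $[ac_i]$ is a unit.

Call $[jk][lm]$ an {\it outer product} if $j,k,l,m$ are distinct markings outside $B$. Let $\beta$ be the least order in $t$ of an outer product. A matching with one edge in $B$ has two edges $e,f$ outside $B$, so its monomial is divisible by $t^\beta$. This applies to $M_p$. If $\sigma\in V$ is a section of $D_\PP$, the function $\sigma/[M_p]$ is regular and zero at the base point $p$. Therefore
\begin{equation}\label{vanish}
\sigma\equiv0\pmod{t^{\beta+1}}.
\end{equation}

Modulo $t^{\beta+1}$, the three factors $[cj]$ of such a monomial can be replaced by $1$. This is clear if $t$ divides all three $y_j$. If it does not, one of these $j$ is $r$. Then $t$ divides $[e]$, and $t^\beta$ divides $[f]$ because $[rl]$ is a unit for $l\in e$. So the monomial is zero modulo $t^{\beta+1}$ both before and after the replacement.

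Abbreviate $y_{u_i}-y_o$ to $u_i$ and $y_{v_i}-y_o$ to $v_i$. We obtain
\begin{align*}
s&\equiv[ab]\,(u_2v_2-u_1v_1),\\
s'-s&\equiv[ab]\,\bigl((u_1v_2+v_1v_3)-(u_2v_3+v_2v_1)\bigr).
\end{align*}
Write $h\sim h'$ if $h$ and $h'$ have the same coefficient of $t^\beta$. Permute the indices in these two sections and then apply $\tau$, which turns $[ab]$ into the unit $[ac_3]$. By \eqref{vanish}, the relations
\begin{equation}\label{before}
u_iv_i\sim u_jv_j,\qquad u_iv_j+v_iv_k\sim u_jv_k+v_jv_i
\end{equation}
hold for $\{i,j,k\}=\{1,2,3\}$ {\it after} the substitution $u_2\leftrightarrow v_3$, $u_3\leftrightarrow v_1$. In particular,
\begin{gather}
u_1u_3\sim v_2v_3\sim u_2v_1,\label{one}\\
u_1u_2+u_3v_2\sim v_1v_2+u_2u_3,\label{two}\\
u_1v_2+u_2u_3\sim u_2v_3+u_3v_2\sim u_3v_1+u_2v_2.\label{three}
\end{gather}
Since $[ac_1]$ and $[ac_2]$ are also units, we may shift the indices cyclically in these three lines.

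By \eqref{one}, relation \eqref{two} says $2u_1u_2\sim2u_2u_3$. We divide by $2$; the remark below covers characteristic $2$. The nine monomials in \eqref{one} and its shifts then have a common coefficient $\lambda$. Next, \eqref{three} shows that the three $u_iv_{i+1}$ have a common coefficient $\mu$, and that the three $u_iv_i$ have coefficient $\lambda$. Finally, compare coefficients of $t^{2\beta}$ in the following identity among four outer products:
\[
u_1(v_2-v_1)\cdot u_2(v_3-v_1)=u_1(v_3-v_1)\cdot u_2(v_2-v_1).
\]
This gives $(\mu-\lambda)^2=0$. So all fifteen products of two of the six variables have the same coefficient of $t^\beta$. Every outer product is a linear combination of these fifteen with coefficients summing to zero, and hence has no $t^\beta$ term. This contradicts the definition of $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nef}]
Let $C$ be an irreducible curve. If $C$ misses $Z$, then $D_\PP\cdot C=D_0\cdot C\ge0$ by Lemma~\ref{cyclic}. If $C$ meets $Z$, then by Lemma~\ref{free} some section of $D_\PP$ is not identically zero on $C$, and again $D_\PP\cdot C\ge0$.
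\end{proof}

\begin{remark}
One more relation avoids the division by $2$. The automorphism $(a\ b)\prod_i(c_i\ u_i)$ takes $s$ to a section congruent to $[ab]\,d_3(d_2-d_1)$, where $d_i=u_i-v_i$. Exchanging the indices $2,3$ and applying $\tau$ gives
\[
(v_3-v_2)(u_1-u_3-v_1+u_2)\sim0.
\]
The case $(i,j,k)=(3,2,1)$ of \eqref{before} gives $v_1v_2+u_2u_3\sim u_2v_2+u_3v_3$. With \eqref{one} and its shifts, these two relations yield $u_1v_2\sim u_2v_3$. Then \eqref{three} and its shifts give the coefficients $\lambda$ and $\mu$ as before.
\end{remark}

\end{document}
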